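# Finitely Many Shapes Suffice for Realizability Modulo Arithmetic with Lookback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the realizability of LTL specifications over integer or real arithmetic whose literals relate current values to earlier ones. The problem is undecidable. Boolean abstraction and symbolic fixpoint iteration are guaranteed to succeed when finitely many sets of valuations suffice. We prove that finitely many *shapes* of sets suffice. A player may have any ordinal-valued progress measure whose level sets are instances of one formula, with constants that vary arbitrarily. We show that the player then has a certificate definable in the theory, and conversely. Hence a single algorithm, which is not told the formula, decides realizability for all such specifications and returns a controller with finitely many registers. In particular, a fixpoint iteration that diverges with formulas of bounded shape can always be accelerated. We also derive a decidable class with full LTL and arithmetic across time.

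## 1 Introduction

Realizability asks whether a system can satisfy a temporal specification against every environment [18]. Rodríguez and Sánchez [19] showed that this remains decidable when the atoms of LTL are arithmetic literals, provided that each literal reads a single instant. Their Boolean abstraction relies on one round having only finitely many relevant cases. They left open how data can be passed between instants without losing decidability.

Specifications of buffers, budgets and positions do pass data. Realizability is then undecidable, even if integers are only compared [5]. Tools therefore compute winning regions by symbolic iteration, and add acceleration or liveness refinement when it diverges [2,12,20]. To our knowledge, there is no general theorem that says which divergences can be overcome.

**Example 1.** The environment offers a job of size $x$. The system controls a flag *take* and the remaining work $w$, whose previous value is $w^-$. Let $\varphi=\square(R_0\wedge R_1)\wedge\square\Diamond\,\mathit{take}$, where

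$$R_0:\ \mathit{take}\to(w^-\le 0\wedge w\ge x)\qquad R_1:\ \neg\mathit{take}\to w\ge w^--1 .$$

The system can force *take* within $n+1$ rounds exactly when $w\le n$. These sets never stabilize, but they all have the shape $w\le a$.

Now work over the reals with two quantities $w$ and $u$. In each round they can at best be divided by 2 and 3 respectively, and *take* needs both to be at most 1. The sets become $w\le 2^n\wedge u\le 3^n$. There is still one shape, but the sequence of constants is not definable in the theory. ∎

We prove that divergence of this kind can always be overcome. Nothing is assumed about how the constants evolve. The iteration may be transfinite, and it may be nested as deeply as the temporal formula requires. Guessing its limit is not enough, because a least fixpoint must also be justified by a well-founded argument.

The proof is an induction on the number of constants. While the constants stay in a set of lower dimension, the induction hypothesis applies. When they leave it, monotonicity creates slack, and the slack lets us move freely through an entire region of constants.

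Our contributions, for both linear integer and non-linear real arithmetic, are:

1. a proof that progress measures with finitely many shapes exist exactly when definable certificates do (Thm. 1), based on a completeness theorem for acceleration (Thm. 3);
2. one algorithm that decides realizability and synthesizes a controller for all such specifications (Thm. 2);
3. decidability for all specifications with a definable simulation of finite width (Thm. 4). These include specifications without lookback and specifications that carry one monotone quantity across time.

## 2 Preliminaries

**Theories.** We use linear integer arithmetic $\mathcal T_{\mathbb Z}$ and non-linear real arithmetic $\mathcal T_{\mathbb R}$, and write $D$ for the domain. *Definable* means first-order definable without parameters.

A *template* is a formula $\theta(z,a)$. Its *instances* $X_a=\{z\mid\theta(z,a)\}$, for $a\in D^d$, form a *$d$-parameter family*. Finitely many templates can be merged into one.

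Over $\mathbb R$, a collection of sets fits a template exactly when each set is a Boolean combination of boundedly many polynomial inequalities of bounded degree. The coefficients are arbitrary. Over $\mathbb Z$, the linear forms and moduli come from a fixed finite list and the constant terms are arbitrary.

We use the following standard facts [8,10].

- Both theories are decidable and have effective definable choice.
- Every formula of $\mathcal T_{\mathbb Z}$ is equivalent to a Boolean combination of linear inequalities and congruences. Every formula of $\mathcal T_{\mathbb R}$ is equivalent to a Boolean combination of polynomial inequalities.
- *Cell decomposition.* Given finitely many definable sets and functions on $\mathbb R^n$, there is a finite partition into definable cells that respects the sets and makes the functions continuous on each cell. Projecting to initial coordinates gives another such partition, and each cell maps openly onto its image. Fixing initial coordinates $p$ gives cells again. Each of these is homeomorphic to an open box or a point, definably in $p$. A non-open cell projects injectively along some coordinate.

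**Specifications.** The environment controls variables $\bar x$ and the system controls $\bar y$. Let $v=(\bar x,\bar y)$. A *literal* is any formula $l(v^-,v)$ of the theory, where $v^-$ is the previous valuation, initially 0. Longer lookback is expressed with copies of variables. A *specification* $\varphi$ is built from literals with $\wedge$, $\vee$, next, until and release, so negation occurs only inside literals.

In each round the environment picks $\bar x$ and then the system picks $\bar y$. The specification is *realizable* if the system has a strategy all of whose traces satisfy it.

**Games.** Replace the literals of $\varphi$ by propositions, and let $\mathcal A$ be a deterministic parity automaton for the result [17]. The game $\mathcal G(\varphi,\mathcal A)$ has positions $V=Q\times D^n$, each consisting of a state and the last valuation. States are encoded as numbers.

In a round, the environment picks $\bar x$. The system picks $\bar y$ and announces a set of true literals, which $\mathcal A$ reads. The system wins if the largest priority seen infinitely often is even. Literals occur only positively, so $\varphi$ is realizable if and only if the system wins from the initial position.

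Let $V_j$ be the positions of priority $j$. Let $\mathrm{Pre}_S(Z)$ and $\mathrm{Pre}_E(Z)$ be the positions from which the system, respectively the environment, can force the next position into $Z$.

## 3 Tame Specifications

### 3.1 Notation

An *operator* is a map on subsets of $V$ given by a formula in which the set variable occurs only positively. Operators are monotone, and they map definable families to definable families.

A *scheme* is a tuple of operators $(F_0,\dots,F_m)$. The scheme of the system is $F_j(Z)=V_j\cap\mathrm{Pre}_S(Z)$. The scheme of the environment is $F_0(Z)=\emptyset$ and $F_{j+1}(Z)=V_j\cap\mathrm{Pre}_E(Z)$.

A *rank* has one entry for each odd $j\le m$, listed from the largest $j$ down. Its *$j$-prefix* consists of the entries with index at least $j$. We write $\alpha'\prec_j\alpha$ if the $j$-prefix of $\alpha'$ is smaller than that of $\alpha$, or if $j$ is even and the two prefixes are equal. Ranks with ordinal entries are compared lexicographically.

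**Definition 1 (Tame measure).** A *progress measure* is a map $\rho$ from a set $W\subseteq V$ to ordinal ranks such that every $z\in W$ satisfies, for some $j$,

$$z\in F_j(\{z'\in W\mid \rho(z')\prec_j\rho(z)\}).$$

Its *level sets* are $W$ and the sets $\{z\in W\mid\rho(z)<\alpha\}$. The measure is *tame* if all its level sets are instances of one template.

The winner of a parity game always has a progress measure (Lemma 5). A tame measure need not be definable or computable, and its ordinals are unrestricted. We call $\varphi$ **tame** if, for some $\mathcal A$, one of the players has a tame measure whose domain contains the initial position.

For $r',r\in D_{\ge0}^k$, write $r'\sqsubset r$ if the tuples differ and $r'_i\le r_i-1$ at the first index $i$ where they do. This relation is transitive. It is well-founded, because it implies $\lfloor r'\rfloor<_{\mathrm{lex}}\lfloor r\rfloor$. A *numeric rank* has a block of coordinates from $D_{\ge0}$ for each odd $j$, and its prefixes are compared by $\sqsubset$.

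**Definition 2 (Certificate).** A *certificate* is a set $C$ of pairs $(z,r)$, with $r$ a numeric rank, such that every $(z,r)\in C$ satisfies, for some $j$,

$$z\in F_j(\{z'\mid (z',r')\in C\text{ for some }r'\prec_j r\}).$$

Its *domain* is its projection to $V$.

**Example 2.** For the first specification of Ex. 1 over $\mathbb Z$, use states *took* and *wait*, of priorities 2 and 1, and a rejecting sink. Give rank 0 to every position in *took*. Give every rank $r\ge\max(1,w+1)$ to a position in *wait*. This is a definable certificate. ∎

**Lemma 1.** A player with a definable certificate wins from its domain, using a strategy with finitely many registers and definable updates.

*Proof.* The player stores a rank $r$ such that $(z,r)\in C$, where $z$ is the current position. Moves and new ranks are picked by definable choice, as Def. 2 allows.

Let $j$ be the largest index used infinitely often in a play. From some point on, the $j$-prefix stays equal or decreases in every round. If $j$ were odd, it would decrease infinitely often, which is impossible. So $j$ is even, and the player wins. ∎

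### 3.2 The Realizability Algorithm

**Theorem 1.** Over $\mathcal T_{\mathbb Z}$ and over $\mathcal T_{\mathbb R}$, a position lies in the domain of a tame progress measure for a scheme if and only if it lies in the domain of a definable certificate for that scheme.

*Proof of "if".* Let $\rho(z)$ be the least $\lfloor r\rfloor$ with $(z,r)\in C$, reading a block in $\mathbb N^k$ as an ordinal below $\omega^k$. Since $r'\prec_j r$ implies $\lfloor r'\rfloor\prec_j\lfloor r\rfloor$, this is a progress measure.

Each level set other than $W$ has the form $\{z\mid\exists r.\ (z,r)\in C\wedge\lfloor r\rfloor<_{\mathrm{lex}}n\}$ for a tuple $n$ of natural numbers. For such $n$, the last comparison is a Boolean combination of inequalities $r_i<n_i$ and $r_i<n_i+1$. So $\rho$ is tame. ∎

The "only if" direction is our main result, and it is proved in Section 4.

> **Alg. 1.** Enumerate all triples consisting of an automaton $\mathcal A$ for $\varphi$, a player, and a formula $C$. Use the decision procedure of the theory to test whether $C$ is a certificate for that player whose domain contains the initial position. At the first success, return the player and the strategy of Lemma 1.

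**Theorem 2.** Alg. 1 halts exactly on the tame specifications. When it halts, it decides realizability correctly, and in the realizable case it returns a controller with finitely many registers and definable updates.

*Proof.* Equivalence of parity automata is decidable, and each test is a first-order sentence. Apply Thm. 1 and Lemma 1. ∎

## 4 Complete Acceleration

In this section every object may depend definably on a tuple $p$ of *context parameters*, which we usually omit. All constructions are uniform in $p$. We may extend $p$ by parameters that some objects ignore. Until Section 4.5 we fix one operator $F$. Juxtaposition of operators denotes composition.

### 4.1 Accelerators

**Definition 3 (Accelerator).** A *ladder over $B$* is a family $(Y_r)_{r\in D_{\ge0}^k}$ such that

$$Y_r\subseteq F(B\cup Y_{\sqsubset r}),\qquad\text{where } Y_{\sqsubset r}=\textstyle\bigcup_{r'\sqsubset r}Y_{r'} .$$

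It *reaches* every subset of $B\cup\bigcup_rY_r$.

An operator $T$ is an *accelerator* if $Z\subseteq T(Z)$ for all $Z$, and for every definable family of sets $B$ there is a definable family of ladders over $B$ that reach $T(B)$.

So an accelerator may perform infinitely many steps of $F$ at once, but it must justify them definably.

**Lemma 2.**

- (a) The identity and $Z\mapsto Z\cup F(Z)$ are accelerators.
- (b) Accelerators are closed under composition.
- (c) If $T_u$ is an accelerator and $F$ ignores the parameter $u$, then $Z\mapsto\bigcup_uT_u(Z)$ is an accelerator.
- (d) Let $T$ be an accelerator and let $(S_{u,t})$, with $t\in D_{\ge0}$, be a definable family. Call $u$ *valid for $Z$* if
$$S_{u,t}\subseteq T\Big(Z\cup\bigcup_{0\le t'\le t-1}S_{u,t'}\Big)\quad\text{for all }t\ge0.$$
The operator that adds to $Z$ all sets $S_{u,t}$ with $u$ valid for $Z$ is an accelerator.

*Proof.* Item (a) is immediate. For (b), take a ladder over $B$ that reaches $T(B)$, and one over $T(B)$ that reaches $T'T(B)$. Pad their indices to equal length, and prefix them by 0 and 1 respectively. Unused indices get the empty set. For (c), take the union of the ladders index by index.

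For (d), validity is positive in $Z$. Fix $B$ and put $B_{u,t}=B\cup\bigcup_{0\le t'\le t-1}S_{u,t'}$. Let $Y^{u,t}$ be a ladder over $B_{u,t}$ that reaches $T(B_{u,t})$. Let $Y_{(t,r)}$ be the union of the $Y^{u,t}_r$ over all $u$ valid for $B$. For such $u$, induction on $\lfloor t\rfloor$ gives

$$B_{u,t}\subseteq B\cup\bigcup_{t'\le t-1}\ \bigcup_r Y_{(t',r)} .$$

Hence $Y$ is a ladder over $B$, and it reaches every $S_{u,t}$ with $u$ valid. ∎

### 4.2 Chains

**Definition 4 (Chain).** Let $T$ be an accelerator. A *$T$-chain* is an ordinal-indexed sequence of sets $(X_\gamma)_{\gamma<\beta}$ such that, for all $\gamma<\delta<\beta$,

$$X_\gamma\subseteq T(X_\delta)\qquad\text{and}\qquad X_\delta\subseteq T\Big(\bigcup_{\gamma\le\varepsilon<\delta}X_\varepsilon\Big).$$

An accelerator $\hat T$ *covers* the chain if every member is contained in $\hat T(X_0)$. A family is *coverable* if for every accelerator $T$ there is one accelerator that, in every context, covers all $T$-chains of members of the family.

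The stages of a fixpoint iteration form a chain. We allow chains that are not increasing because the integer case needs them.

Every interval of a $T$-chain is a $T$-chain. Also, if $\hat T$ covers the interval $[\gamma,\delta)$, then $X_\delta\subseteq T\hat T(X_\gamma)$.

**Lemma 3.** The union of two coverable families $\mathcal X$ and $\mathcal X'$ is coverable.

*Proof.* Let $T_1$ cover the $T$-chains in $\mathcal X$, and put $T'=TT_1T^2$. Given a $T$-chain in the union, let $\Gamma$ be the set of indices whose members are not in $\mathcal X$.

Take $\gamma\in\Gamma$ and any $\delta>\gamma$. Let $Z$ be the union of the members indexed by $\Gamma\cap[\gamma,\delta)$, and let $\eta\le\delta$ be the least index above this set of indices. All members in $[\gamma,\eta)$ lie in $T(Z)$, so $X_\eta\subseteq T^2(Z)$. All members in $[\eta,\delta)$ belong to $\mathcal X$. Therefore

$$X_\delta\subseteq T'(Z).\tag{1}$$

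So the members indexed by $\Gamma$ form a $T'$-chain in $\mathcal X'$. Let $T_2$ cover all such chains. The members up to and including the first index of $\Gamma$ lie in $TT_1(X_0)$. By (1), $T'T_2TT_1$ covers the whole chain. ∎

**Theorem 3 (Acceleration).** Over $\mathcal T_{\mathbb Z}$ and over $\mathcal T_{\mathbb R}$, every definable family is coverable.

The proof is by induction on the number $d$ of parameters, for all contexts at once. If $d=0$, chains are constant and the identity covers them.

Let $d>0$. Fix a family $(X_a)_{a\in D^d}$ and an accelerator $T$. Write $X_\gamma=X_{a_\gamma}$ for the members of a $T$-chain, and define

$$a\preceq b\iff X_a\subseteq T(X_b),\qquad I(a,b)=\{c\mid a\preceq c\text{ and }c\preceq b\}.$$

The relation $\preceq$ is definable and reflexive, but it need not be transitive. In a chain, $\gamma\le\varepsilon\le\delta$ implies $a_\varepsilon\in I(a_\gamma,a_\delta)$. We also have $a_{\gamma+1}\preceq a_\gamma$.

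### 4.3 The Real Case

**Step 1: thin sets.** Suppose that $a$ is restricted to a definable set with empty interior, which may depend on the context. By cell decomposition, the resulting subfamily is contained in a finite union of $(d-1)$-parameter families. It is coverable by induction and Lemma 3.

Apply this to those sets $I(a,b)$ that have empty interior, adding $(a,b)$ to the context. Then remove $(a,b)$ with Lemma 2(c). We obtain an accelerator $T_1$ that covers every $T$-chain whose parameters lie in one such set.

Call an index $\gamma$ *final* if $I(a_\gamma,a_\delta)$ has empty interior for all $\delta\ge\gamma$. In that case $T_1(X_\gamma)$ contains all later members.

If $\gamma$ is not final, let $\delta\ge\gamma$ be least such that $I(a_\gamma,a_\delta)$ has nonempty interior. All members in $[\gamma,\delta)$ lie in $T_1(X_\gamma)$, so

$$X_\delta\subseteq TT_1(X_\gamma).\tag{2}$$

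**Step 2: slack.** Take a cell decomposition that respects $\preceq$, with coordinates ordered as $(p,a,c)$. Let $N\subseteq\mathbb R^d$ be the union of the non-open cells in the induced decomposition of the $a$-space. It has empty interior. Put $T_2=T^3T_1$ and

$$E=\{a\mid X_b\subseteq T_2(X_a)\text{ for all }b\text{ in some neighbourhood of }a\}.$$

We claim that $a_\gamma\in N\cup E$ whenever $\gamma$ is not final.

Suppose $a_\gamma\notin N$. Take $\delta$ as in (2), and a point $c$ in the interior $O$ of $I(a_\gamma,a_\delta)$. The cell that contains $(a_\gamma,c)$ lies inside $\preceq$ and maps openly onto an open cell. So for every $b$ close to $a_\gamma$ there is $c'\in O$ with $b\preceq c'$. Also $c'\preceq a_\delta$. By (2),

$$X_b\subseteq T^2(X_\delta)\subseteq T_2(X_\gamma).$$

This proves the claim.

**Step 3: crossing a cell.** For $a\in E$, let $\epsilon(a)>0$ be the largest radius at most 1 of an open ball that witnesses $a\in E$. Decompose $E$ into cells on which $\epsilon$ is continuous.

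Any two points $a,b$ of one cell are joined inside it by a path $\pi:[0,1]\to\mathbb R^d$ that is definable uniformly in $p,a,b$. By compactness of $[0,1]$, there is $L\ge1$ such that $|s-s'|\le1/L$ implies $|\pi(s)-\pi(s')|<\epsilon(\pi(s'))$.

Apply Lemma 2(d) to $T_2$, with $u=(a,b,L)$ and $S_{u,t}=X_{\pi(\min(t/L,1))}$. For $L$ as above, $u$ is valid for $X_a$. This gives one accelerator $T^*$ such that $X_b\subseteq T^*(X_a)$ for all $a,b$ in the cell. So the subfamily given by each cell of $E$ is coverable.

By Step 1 and Lemma 3, some accelerator $T_3$ covers all $T$-chains with parameters in $N\cup E$. By Step 2, it covers the part of any chain before its first final index. Hence $T_1TT_3$ covers every $T$-chain. ∎

### 4.4 The Integer Case

The real argument does not transfer directly, since composing accelerators can increase the moduli in their definitions. Instead, we remove one parameter at a time.

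Two sets are *$T'$-linked* if each is contained in $T'$ of the other. Write $c\sim_Kc'$ if $X_c$ and $X_{c'}$ are $T^K$-linked.

A *path* is a sequence of distinct points $a_0,\dots,a_K$ with $a_i\preceq a_j$ for $i\le j$, and with $a_{i+1}\preceq a_i$. For a path we have $X_{a_K}\subseteq T^K(X_{a_0})$. Therefore

$$c\sim_{K+2}c'\quad\text{for all }c,c'\in I(a_0,a_K).\tag{3}$$

A *reduction* is a pair $(\mathcal Y,T')$, where $\mathcal Y$ is a finite union of $(d-1)$-parameter families and $T'$ is an accelerator. It *applies* to $a$ if $X_a$ is $T'$-linked to a member of $\mathcal Y$. This is a first-order property of $(p,a)$. Two reductions can be merged, by taking the union of the families and composing the accelerators.

**Lemma 4.** There are a number $K$ and a reduction that, in every context, applies to the first point of every path $a_0,\dots,a_K$.

*Proof.* Suppose not. Since reductions can be merged, the compactness theorem gives an elementary extension $\mathbb Z^*$ of $\mathbb Z$, a context $p$, and an infinite path $a_0,a_1,\dots$ such that no reduction applies to $a_0$.

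Call a point *reducible* if some reduction applies to it. Below, $K$, $n$, $\kappa$, $h$ and the coefficients of all linear forms are standard. An element of $\mathbb Z^*$ is *finite* if it lies in $\mathbb Z$. We need three observations.

- **(R1)** If $c\sim_Kc'$ and $c'$ is reducible, then $c$ is reducible.
- **(R2)** If $\lambda(c)=\mu(p)+\kappa$ for linear forms $\lambda\ne0$ and $\mu$, then $c$ is reducible.
- **(R3)** If $h\ne0$ and $c+nh\sim_Kc+(n+1)h$ for all $n\in\mathbb N$, then $c$ is reducible.

For (R1), compose the accelerators. For (R2), the points of this hyperplane are determined by $d-1$ coordinates, so their sets $X_c$ lie in a $(d-1)$-parameter family.

For (R3), write $G=\{b\mid b\sim_Kb+h\}$ using inequalities and congruences modulo some $M'$. The truth values of the inequalities cut the space into finitely many convex regions $H$. For a line $L=b+\mathbb Zh$, put

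$$Y_{L,H}=\bigcup_{b'\in L\cap H}X_{b'} .$$

Choose $i$ with $h_i\ne0$. Each line has exactly one point with $0\le b_i<|h_i|$, so these sets form finitely many $(d-1)$-parameter families.

If $M'$ consecutive points of the segment $L\cap H$ lie in $G$, then by periodicity all its points do. In that case we can walk along the segment in either direction, with $S_{u,t}=X_{b\pm th}$ inside the segment and $S_{u,t}=\emptyset$ outside it. By Lemma 2(d), one accelerator then links $X_b$ to $Y_{L,H}$ for every $b\in L\cap H$.

These statements are first-order, so they hold in $\mathbb Z^*$. The ray $c+nh$ eventually stays in one region. So one of its points is reducible, and (R1) gives (R3).

Now write $a\preceq a'$ as a Boolean combination of congruences modulo $M$ and of inequalities

$$\ell(a)+\ell'(a')\le\mu(p)+\kappa.\tag{4}$$

A *galaxy* is a class of points modulo $\mathbb Z^d$. There are two cases.

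*Case 1: the path meets infinitely many galaxies.* Divide $I(a_0,a_K)$ into pieces according to the residue of $c$ modulo $M$ and the truth values of the inequalities in $a_0\preceq c$ and $c\preceq a_K$. The number of pieces is bounded independently of $K$. So, for some $K$, one piece contains points $c,c'$ from different galaxies.

This piece is a residue class intersected with inequalities $A_i(\cdot)\ge b_i$, where the $A_i$ are standard linear forms. The image of $c'-c$ over the ordered group $\mathbb Z^*/\mathbb Z$ is nonzero. A finite system of homogeneous linear sign conditions that is solvable in an ordered abelian group is solvable in $\mathbb Z$. So there is a standard $h\ne0$ such that $A_i(h)<0$ only when $A_i(c'-c)$ is negative and infinite.

For each such $i$, the difference $A_i(c)-b_i$ is positive and infinite. Hence $c+nMh$ stays in the piece for all $n\in\mathbb N$. By (3), (R3) and (R1), $a_0$ is reducible. This is a contradiction.

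*Case 2: the path meets finitely many galaxies.* Let $g_1,\dots,g_s$ represent them, where the galaxy of $g_1$ is visited infinitely often. For each pair $i,i'$ and each inequality (4) such that $\ell(g_i)+\ell'(g_{i'})-\mu(p)$ is finite, impose the equation

$$\ell(e_i)+\ell'(e_{i'})=0 .$$

Let $\Theta$ be the group of solutions $(e_1,\dots,e_s)\in(M\mathbb Z^d)^s$.

Translating the $i$-th galaxy by $e_i$, for all $i$ at once, preserves $\preceq$ among these galaxies. Indeed, congruences and finite values are unchanged, and infinite values keep their signs. Let $\Theta_1\subseteq\mathbb Z^d$ be the projection of $\Theta$ to $e_1$.

Suppose $\Theta_1$ has infinite index. Then some nonzero linear form $\lambda(e_1)$ is an integer combination of the left sides of the equations. Evaluating this combination at $(g_1,\dots,g_s)$ shows that $\lambda(g_1)$ differs from a linear form in $p$ by a finite amount. By (R2), every point in the galaxy of $g_1$ is reducible.

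Suppose $\Theta_1$ has finite index. Then there are $j<j'$ with $a_j,a_{j'}$ in the galaxy of $g_1$ and $h=a_{j'}-a_j\in\Theta_1$. Here $h\ne0$, since the points of a path are distinct. Choose $e\in\Theta$ with $e_1=h$. Translating the path $a_j,\dots,a_{j'}$ by $ne$ gives

$$a_j+nh\ \sim_{j'-j}\ a_j+(n+1)h\qquad\text{for all }n\in\mathbb N .$$

By (R3), $a_j$ is reducible.

Either way some $a_j$ is reducible. By (3) and (R1), so is $a_0$. This is again a contradiction. ∎

We can now finish the induction. Keeping only the first occurrence of each parameter turns a $T$-chain into a $T^2$-chain with the same members. Since $T$ is arbitrary, it suffices to cover $T$-chains with distinct parameters.

Let $K$ and $(\mathcal Y,T')$ be given by Lemma 4. Whenever $\gamma+K<\beta$, the points $a_\gamma,\dots,a_{\gamma+K}$ form a path. So $X_\gamma$ is $T'$-linked to some $Y_\gamma\in\mathcal Y$. The sets $Y_\gamma$ form a $T'TT'$-chain.

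By induction and Lemma 3, one accelerator $T_1$ covers all $T'TT'$-chains in $\mathcal Y$. Then $T'T_1T'$ covers all but at most the last $K$ members of the original chain, and $T^KT'T_1T'$ covers all of them. This completes the proof of Thm. 3. ∎

### 4.5 From Acceleration to Certificates

The following uniform statement implies the "only if" direction of Thm. 1.

**Proposition 1.** Let $(F_0,\dots,F_m)$ be a scheme with context $p$, and let $(X_a)$ be a definable family. There is a definable family of certificates $C_p$ whose domain contains the domain of every progress measure, in context $p$, whose level sets are all among the $X_a$.

*Proof.* We use induction on $m$. Let $\rho$ be any such measure, with domain $W$. The constructions below do not depend on $\rho$.

*Case $m=0$.* Ranks are empty and $W\subseteq F_0(W)$. Let $C$ be the union of all $X_a$ with $X_a\subseteq F_0(X_a)$.

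*Case $m>0$ even.* Add $a$ to the context, and put

$$F'_0(Z)=F_0(Z)\cup F_m(X_a),\qquad F'_j=F_j\quad(0<j<m).$$

Induction gives certificates $C'_a$ for this scheme. Let $C$ be the union of those $C'_a$ whose domain contains $X_a$. The relation $\prec_m$ always holds, so $C$ is a certificate for the original scheme.

If $X_a=W$, then $\rho$ is a measure for the primed scheme. Hence $W$ lies in the domain of $C'_a$, and therefore in that of $C$.

*Case $m$ odd.* Add $a$ to the context, and put

$$F'_0(Z)=F_0(Z\cup X_a)\cup F_m(X_a),\qquad F'_j(Z)=F_j(Z\cup X_a)\quad(0<j<m).$$

Apply induction to this scheme and the family of differences $X_b\setminus X_{b'}$, obtaining certificates $C'_a$. Define the operator

$$F(Z)=\bigcup\{\operatorname{dom}C'_a\mid X_a\subseteq Z\}.$$

Let $\rho_m$ be the first entry of $\rho$. Fix an ordinal $\gamma$, and choose $a$ with $X_a=\{\rho_m<\gamma\}$. On the set $\{\rho_m=\gamma\}$, the remaining entries of $\rho$ form a measure for the primed scheme. Its level sets are differences of level sets of $\rho$. Hence

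$$\{\rho_m=\gamma\}\subseteq F(\{\rho_m<\gamma\}).$$

So $\emptyset$, followed by the level sets $\{\rho_m\le\gamma\}$, is a chain for the accelerator $Z\mapsto Z\cup F(Z)$. By Thm. 3, a definable ladder $Y$ for $F$ over $\emptyset$, independent of $\rho$, reaches $W$. Put

$$C=\{(z,(r,s))\mid \exists a.\ X_a\subseteq Y_{\sqsubset r}\ \wedge\ (z,s)\in C'_a\}.$$

Since $Y_r\subseteq F(Y_{\sqsubset r})$, every point of $Y_r$ has a rank in $C$ with first block $r$. In particular, the domain of $C$ contains $W$.

It remains to check that $C$ is a certificate. Let $(z,(r,s))\in C$ with witness $a$. Then $z\in F'_j(S)$ for some $j<m$, where $S$ consists of the points that have a rank $s'\prec_js$ in $C'_a$.

Each point of $S$ has the rank $(r,s')\prec_j(r,s)$ in $C$. Each point of $X_a$ has a rank in $C$ with first block $r'\sqsubset r$, and this rank is $\prec_i(r,s)$ for every $i\le m$. Unfolding $F'_j$ gives the condition of Def. 2, with index $j$ or $m$. ∎

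## 5 Decidable Classes

### 5.1 Iterations of Bounded Shape

The winning region of a player is

$$W=\eta_mZ_m\cdots\eta_0Z_0.\ \bigcup_jF_j(Z_j),$$

where $\eta_j$ is a least fixpoint for odd $j$ and a greatest fixpoint for even $j$. The regions of the two players are complementary [11].

Given an ordinal rank $\alpha$, assign values $Z_j^\alpha$ to the variables from the outside in. For even $j$, take the fixpoint. For odd $j$, take stage $\alpha_j$ of the iteration from $\emptyset$. The *approximants* of the player are $W$ and the sets $Z_j^\alpha$ with $j$ odd.

The next lemma is the classical signature construction [11,13].

**Lemma 5.** There is a progress measure with domain $W$ whose level sets are unions of at most $m+1$ approximants.

*Proof.* Let $\rho(z)$ be the least $\alpha$ with $z\in Z_0^\alpha=\bigcup_jF_j(Z_j^\alpha)$.

We first check that $z\in Z_j^\alpha$ implies $\rho(z)\prec_j\alpha$. Keep the entries of $\alpha$ above $j$. If $j$ is odd, replace $\alpha_j$ by the earlier stage from which $z$ was produced. Set the entries below $j$ large enough for the inner iterations to close. The resulting rank $\alpha'$ satisfies $z\in Z_0^{\alpha'}$ and $\alpha'\prec_j\alpha$. It follows that $\rho$ is a progress measure.

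Now suppose $\rho(z)<\alpha$, with the first difference at $j$. By monotonicity, $z$ lies in stage $\rho_j(z)+1$ of the iteration for $Z_j$, and hence in $Z_j^\alpha$. Therefore $\{\rho<\alpha\}=\bigcup_{j\text{ odd}}Z_j^\alpha$. ∎

**Corollary 1.** If the approximants of the winner are instances of some template, then Alg. 1 halts.

The template need not be known. So whenever Alg. 1 diverges, the approximants of the winner, including the transfinite ones, fit no template. Both specifications of Ex. 1 fall under the corollary.

### 5.2 Specifications of Finite Width

We now give a condition that can be checked one round at a time.

**Definition 5 (Simulation).** A preorder $\trianglelefteq$ on valuations is a *simulation* for $\varphi$ if $v\trianglelefteq v'$ implies the following. For every $\bar x'$ there is $\bar x$ such that for every $\bar y$ there is $\bar y'$ for which:

- $(\bar x,\bar y)\trianglelefteq(\bar x',\bar y')$, and
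- every literal of $\varphi$ that is true on $(v,(\bar x,\bar y))$ is true on $(v',(\bar x',\bar y'))$.

It has *finite width* if its sets of pairwise incomparable valuations have bounded size.

For the reals, the next lemma is an elementary instance of the Marker–Steinhorn theorem [15].

**Lemma 6.** For every template, the unions of collections of its instances that are totally ordered by inclusion are instances of another template.

*Proof.* Take an ultrafilter on the collection that contains all its final segments. The union is the pointwise limit along this ultrafilter. Limits commute with Boolean operations, so by quantifier elimination it suffices to treat atoms.

Over $\mathbb Z$, congruences become constant. An inequality $\ell(z)\le u$ tends to an inequality with the same left side, or to a constant truth value.

Over $\mathbb R$, consider the sign of $\langle c,\mathbf m(z)\rangle$, where $\mathbf m(z)$ is a fixed vector of monomials and $c$ varies. If $c$ is almost always zero, the limit sign is zero. Otherwise let $c^1$ be the limit of $c/\|c\|$. Where $\langle c^1,\mathbf m(z)\rangle\ne0$, its sign is the limit sign. Elsewhere we may replace $c$ by its projection orthogonal to $c^1$ and repeat.

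The dimension drops at each repetition. So the limit sign is the first nonzero sign in a bounded list of polynomials over the same monomials, or zero if all of them vanish. ∎

**Theorem 4.** Every specification that has a definable simulation of finite width is tame. Hence its realizability is decidable, and a controller with finitely many registers can be synthesized whenever it is realizable.

*Proof.* By Dilworth's theorem [9], a preorder of finite width $k$ is a union of $k$ totally ordered subsets. So every downward-closed set is a union of at most $k$ sets, each of which is the union of an inclusion-ordered collection of sets $\{v\mid v\trianglelefteq a\}$. By Lemma 6, all downward-closed sets fit one template, and so do their complements.

By Def. 5, $\mathrm{Pre}_S$ preserves the property of being upward closed in each automaton state, because the system can announce the same literals from the larger valuation. Dually, $\mathrm{Pre}_E$ preserves being downward closed. Unions and intersections preserve both properties. So the approximants of either player fit a template, and Lemma 5 applies. ∎

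**Example 3.** The theorem covers the following classes, each with arbitrary temporal structure.

1. *No lookback.* All valuations are equivalent. This gives the two arithmetic cases of [19].
2. *Order constraints over $\mathbb R$.* Having the same order type is a simulation with finitely many classes. This case was known [5].
3. *One monotone quantity.* Previous values occur only through one variable $b^-$, and every literal that is true stays true when $b^-$ increases. Comparing the values of $b$ is then a simulation of width 1.

In the third class, the literals may otherwise be arbitrary formulas of the theory. For instance, a specification may require $\square(0\le b\le f(b^-,\bar x,\bar y))$ for any definable $f$ that is nondecreasing in its first argument. This includes energy parity games [6], and also resources with interest, leakage, non-linear charging, or resets to unbounded inputs. ∎

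## 6 Related Work and Conclusions

**Related work.** Boolean abstraction [19] handles specifications without lookback, for every theory with a decidable $\exists^*\forall^*$ fragment. We need the full first-order theory and treat only the two arithmetic theories, but we allow lookback. Bhaskar and Praveen [5] decide realizability for dense order constraints and for single-sided order constraints on the integers. Karimov, Ouaknine and Worrell [14] decide termination of real linear constraint loops. That problem has arithmetic across time, but no environment and no disjunction.

Symbolic iteration terminates on games with a suitable equivalence of finite index [1]. Winkler's procedure for finite traces with lookback [20] is complete when the length of the strategy is bounded. Heim and Dimitrova [12] accelerate diverging iterations, and Azzopardi et al. [2] refine abstractions with liveness properties. Thm. 3 gives a general condition under which a successful acceleration exists. It does not assert that those particular tools find one.

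Alg. 1 follows the established approach of searching for invariants and ranking functions [4,7]. The new point is Thm. 1, which characterizes when such a certificate exists within the decidable theory itself.

Monniaux [16] computes least invariants within a given template by quantifier elimination. This yields the exact fixpoint if the template is adequate, but it does not certify adequacy. The closest results in spirit concern flat acceleration [3]. In particular, Leroux [21] proved that acceleration succeeds on vector addition systems whose reachability set is Presburger-definable. Our hypothesis concerns the level sets instead of the limit, and it applies to all definable parity games.

**Conclusion.** We have shown that finitely many shapes of sets, in place of finitely many sets, are enough to decide realizability with data across time. The condition is exact for definable lexicographic certificates. It holds for full LTL over both arithmetic theories, and it yields controllers as well as verdicts.

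The result is about termination and completeness. Alg. 1 is an enumeration, and we give neither a complexity bound nor an implementation. It also does not halt on specifications that are not tame, although some of these may be decidable by other means. The main next step is to bound the size of a certificate in terms of the template and to turn Section 4 into a directed search.
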